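\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\lpts}[1]{\mathsf L(#1)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\gr}{gr}

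\title{Graded Ehrhart Theory and Lattice Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic shape of the $q$-Ehrhart polynomials of every lattice polytope, up to constant factors that depend neither on the polytope nor on its dimension. The answer is given by a sequence of slopes, built from the least volumes of lattice projections. The mean $q$-degree is comparable to the sum of the slopes, and there are matching upper and lower bounds for both tails of the coefficient sequence and for the top degree. Along the way we bound the multiplicity of any Laurent polynomial by an absolute constant times the sum of the slopes of its Newton polytope. The proofs combine log canonical centers on a torus with a volume inequality for Minkowski averages of parallel sections.
\end{abstract}

\maketitle

\section{Introduction}

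\subsection{Graded Ehrhart theory}

The functions on a finite set $Z\subset\ZZ^n$ are filtered by polynomial degree. The associated graded ring $R(Z)$ is the \emph{orbit harmonics quotient} of $Z$. Write $\lpts{A}=A\cap\ZZ^n$. To a lattice polytope $P$, Reiner and Rhoades \cite{RR} attach the \emph{$q$-Ehrhart polynomials} and the \emph{$q$-Ehrhart series}
\[
 i_P(m;q)=\sum_{d\ge0}c_P(m,d)\,q^d,\qquad E_P(t,q)=\sum_{m\ge0}i_P(m;q)\,t^m,
\]
where $c_P(m,d)=\dim R(\lpts{mP})_d$. We may assume that $P$ is full-dimensional. The definition then makes sense for any \emph{convex body} $K\subset\RR^n$, that is, any compact convex set with nonempty interior.

Classical Ehrhart theory begins with the fact that $i_P(m;1)\sim\vol(P)m^n$. This paper answers the corresponding question in the graded theory: which geometric data of $P$ decide how these $\vol(P)m^n$ dimensions are distributed among the degrees?

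\subsection{The state of the problem}

Reiner and Rhoades conjectured that $E_P(t,q)$ is always rational, with a denominator of the form $\prod(1-q^{a}t^{b})$, and that this is explained by a finitely generated \emph{harmonic algebra}. Rationality is known for several families. These include antiblocking and order polytopes \cite{RR}, unimodular zonotopes \cite{CP}, the hypersimplices and cube slices treated by Libman and Miller \cite{LM}, and type $A$ alcoved polytopes \cite{KMT}. In each case the proof computes $i_P(m;q)$ explicitly.

General polytopes are much harder. Cavey \cite{Cav} identified the grading with the order of vanishing at a general point of the toric variety of $P$, and deduced that the harmonic algebra of a triangle need not be finitely generated. His description also makes estimates from algebraic geometry available. A count of jets gives a lower bound for the mean degree in terms of $\vol(P)$ \cite{MR}. Ambro and Ito \cite{AI} determine the growth rate of $\deg i_P(m;q)$, within a factor $n^2$, from the successive minima of $P-P$; see also \cite{FL}. Any estimate by successive minima must lose a factor that grows with $n$. Indeed, the unit cube and the unit simplex have the same minima, while their $q$-Ehrhart polynomials have degrees $nm$ and $m$.

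\subsection{Why lattice projections?}

Let $W\subset\RR^n$ be a rational subspace of dimension $j$, and let $\pi_W\colon\RR^n\to\RR^n/W$ be the projection. Volumes in $W$ and in $\RR^n/W$ are normalized by the lattices $W\cap\ZZ^n$ and $\pi_W(\ZZ^n)$, and a zero-dimensional space has volume $1$. Restricting polynomials to the fibers of $\pi_W$ gives
\[
 \dim R(Z)_{\le d}\le|\pi_WZ|\binom{d+j}{j}.
\]
So a small projection pushes $R(Z)$ into high degrees. We show that for the lattice points of a convex body there is, up to constants, no other reason for this to happen.

The average volume of the fibers of $K$ along $W$, and its maximum in each dimension, are
\[
 \alpha_K(W)=\frac{\vol K}{\vol\pi_WK},\qquad a_j(K)=\max_{\dim W=j}\alpha_K(W).
\]
Define the \emph{slopes} $\sigma_1\ge\dots\ge\sigma_n>0$ of $K$ by requiring that $j\mapsto\log(\sigma_1\cdots\sigma_j)$ be the least concave majorant of $j\mapsto\log a_j(K)$ on $\{0,\dots,n\}$. Then $\sigma_1\cdots\sigma_n=\vol K$, and we put
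\[
 \Sigma(K)=\sigma_1+\dots+\sigma_n .
\]
The slopes are translation invariant and scale linearly under dilation. Least volumes of lattice projections go back to Kannan and Lov\'asz \cite{KL}, and the concave majorant imitates the canonical polygon of a Euclidean lattice \cite{Gra}.

\subsection{Main results}

Throughout, $o(1)$ denotes a quantity that tends to $0$ as $m\to\infty$ with all other data fixed. The \emph{mean degree} of $i_K(m;q)$ is $\sum_d d\,c_K(m,d)/i_K(m;1)$.

\begin{introtheorem}\label{thm:mean}
For every convex body $K\subset\RR^n$ and all large $m$, the mean degree of $i_K(m;q)$ lies between
\[
 \bigl(e^{-1}-o(1)\bigr)\,m\,\Sigma(K)\qquad\text{and}\qquad 350\,m\,\Sigma(K).
\]
\end{introtheorem}

The constant $e^{-1}$ is optimal (Example~\ref{ex}). We have not tried to optimize $350$. As a special case, suppose that every $k$-dimensional lattice projection of $K$ has volume at least $(\vol K)^{k/n}$. Then $\Sigma(K)=n(\vol K)^{1/n}$, so the mean degree is within an absolute factor of that of the same number of generic points.

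The next theorem describes both tails of the coefficient sequence. For $s>0$ let
\begin{align*}
 b_K(s)&=\max\{\tau_1\cdots\tau_n: 0\le\tau_i\le\sigma_i,\ \tau_1+\dots+\tau_n\le s\},\\
 u_K(s)&=\sup\{\vol K': K'\subset K\text{ a convex body},\ \Sigma(K')\ge s\},
\end{align*}
with $\sup\varnothing=0$.

\begin{introtheorem}\label{thm:tails}
For every convex body $K\subset\RR^n$ and every $s>0$,
\begin{align}
 \tfrac12\,b_K(s/700)-o(1)&\ \le\ m^{-n}\sum_{d\le sm}c_K(m,d)\ \le\ b_K(es)+o(1),\label{eq:low}\\
 \tfrac12\,u_K(2es)-o(1)&\ \le\ m^{-n}\sum_{d>sm}c_K(m,d)\ \le\ u_K(s/700)+o(1).\label{eq:high}
\end{align}
\end{introtheorem}

For the top degree, set $\Sigma^*(P)=\sup\Sigma(K)$, the supremum being over convex bodies $K\subset P$. Write $\ord F$ for the order of vanishing of a Laurent polynomial $F$ at $\one=(1,\dots,1)$, and $\Newt F$ for its Newton polytope.

\begin{introtheorem}\label{thm:top}\leavevmode
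\begin{enumerate}
\item[(i)] If $F\in\CC[x_1^{\pm1},\dots,x_n^{\pm1}]$ has an $n$-dimensional Newton polytope, then $\ord F\le700\,\Sigma(\Newt F)$.
\item[(ii)] For every $n$-dimensional lattice polytope $P\subset\RR^n$,
\[
 \bigl(e^{-1}-o(1)\bigr)\,m\,\Sigma^*(P)\le\deg i_P(m;q)\le700\,m\,\Sigma^*(P).
\]
The upper bound holds for all $m\ge1$.
\end{enumerate}
\end{introtheorem}

These results do not decide whether $E_P(t,q)$ is rational, and they do not assume it. When the conjecture of Reiner and Rhoades holds for $P$, the growth rate of $\deg i_P(m;q)$ is the largest ratio $a/b$ among the factors $1-q^at^b$ that contribute a pole. Theorem~\ref{thm:top} then locates this ratio up to an absolute constant.

All our upper bounds on degrees come from one inequality, which needs neither convexity nor dilation. Let $\Theta(Z)=\sum_d d\dim R(Z)_d$ be the \emph{total degree} of $Z$.

\begin{introtheorem}\label{thm:key}
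Let $Z_1,\dots,Z_k$ be finite subsets of $\ZZ^n$, where $n\ge1$. There is a nonzero rational subspace $U$ such that
\[
 \sum_{i=1}^k\Theta(Z_i)\le n\,(\vol Q_U)^{1/\dim U},\qquad\text{where}\quad Q_U=\sum_{i=1}^k\sum_{z\in Z_i}\conv\bigl((Z_i-z)\cap U\bigr)\subset U .
\]
\end{introtheorem}

The Minkowski sum $Q_U$ is a discrete, weighted relative of a fiber polytope \cite{BS}. The proof of Theorem~\ref{thm:key} borrows two ideas from K-stability: the basis type divisors of Fujita and Odaka \cite{FO}, and Zhuang's observation that the centers of the valuations computing a stability threshold are closed under intersection \cite{Zhu}. On a torus this forces a minimal center to be a coset of a subtorus, and the subtorus gives $U$. Orders of vanishing of Laurent polynomials have recently been used to find a lattice point in every translate of a body \cite{IP}; see also \cite{Flat}. Lemma~\ref{lem:cover} is a statement of that kind, and we claim no novelty for it.

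\subsection{Outline}

Section~\ref{sec:back} collects background. Section~\ref{sec:lower} bounds degrees from below. Section~\ref{sec:key} proves Theorem~\ref{thm:key}. In Section~\ref{sec:upper} we estimate the volume of $Q_U$ for convex bodies and complete the proofs of Theorem~\ref{thm:mean} and \eqref{eq:low}. Section~\ref{sec:top} proves Theorem~\ref{thm:top} and \eqref{eq:high}.

\section{Background}\label{sec:back}

\subsection{Orbit harmonics}

Hilbert functions do not change under field extension, so we work over $\CC$. Let $I(Z)$ be the vanishing ideal of $Z$ and $\gr I(Z)$ the ideal of its top degree forms, so that $R(Z)$ is the quotient by $\gr I(Z)$. The number $H_Z(d)=\dim R(Z)_{\le d}$ is the dimension of the space of functions on $Z$ given by polynomials of degree at most $d$. We have
\begin{equation}\label{eq:theta}
 \Theta(Z)=\sum_{d\ge0}\bigl(|Z|-H_Z(d)\bigr).
\end{equation}

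Let $\CC[Z]$ be the span of the Laurent monomials $x^z$ with $z\in Z$. Applying polynomials in the operators $x_i\partial/\partial x_i$ shows that $F=\sum F_zx^z$ has $\ord F>d$ if and only if $\sum F_zp(z)=0$ for every polynomial $p$ of degree at most $d$. Hence, as in \cite{Cav},
\begin{equation}\label{eq:dual}
 |Z|-H_Z(d)=\dim\{F\in\CC[Z]:\ord F>d\}.
\end{equation}
So $|Z|-H_Z(d)$, $\Theta(Z)$ and the top degree of $R(Z)$ can only increase when $Z$ is enlarged.

A basis of a finite-dimensional filtered vector space is \emph{adapted} if every step of the filtration is spanned by basis vectors. Any two filtrations have a common adapted basis. If the filtration comes from a valuation $v$, the adapted bases maximize the sum of the values of $v$. By \eqref{eq:theta} and \eqref{eq:dual}, this maximum is $\Theta(Z)$ for $v=\ord$ on $\CC[Z]$.

\subsection{Convex bodies}

Let $X$ be a uniform random point of a convex body $K$. For a rational subspace $W$, let $f_W$ be the function on $\RR^n/W$ that gives the volume of the fiber of $K$. We also regard it as a function on $\RR^n$. Thus $f_0$ is the indicator function of $K$. If $j=\dim W\ge1$, then $f_W^{1/j}$ is concave on $\pi_WK$ by the Brunn--Minkowski inequality. Put
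\[
 \ell_K(W)=\EE\log f_W(X).
\]
A fiber has volume at most $(\operatorname{diam}K)^j$ divided by the Euclidean covolume of $W\cap\ZZ^n$, and only finitely many $W$ have covolume below a given bound. So all the maxima of $\alpha_K$ and $\ell_K$ that we use are attained.

\begin{lemma}\label{lem:berwald}
If $\dim W=j$, then $\alpha_K(W)\le e^{\ell_K(W)}\le\EE f_W(X)\le4^j\alpha_K(W)$.
\end{lemma}

\begin{proof}
Since $\EE[1/f_W(X)]=1/\alpha_K(W)$, the first two inequalities follow from Jensen's inequality. For the third we may assume $0<j<n$. Berwald's inequality \cite{Ber} says that for a nonnegative concave function $\varphi$ on a $k$-dimensional convex body, $\bigl(\binom{k+p}{p}\operatorname{avg}\varphi^p\bigr)^{1/p}$ is nonincreasing in $p>0$. Apply it to $\varphi=f_W^{1/j}$ on $\pi_WK$, with $k=n-j$ and $p=j,2j$. We get
\[
 \EE f_W(X)=\frac{\operatorname{avg}f_W^2}{\operatorname{avg}f_W}\le\binom{k+j}{j}^{2}\binom{k+2j}{2j}^{-1}\alpha_K(W)\le\binom{2j}{j}\alpha_K(W).\qedhere
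\]
\end{proof}

We write $h_A$ for the support function of a compact convex set $A$. The \emph{Minkowski average} of a random compact convex set is the set whose support function is the average of the support functions.

We also use Weyl's majorization inequality \cite[Chapter 5]{MOA}. Let $(y_i)$ and $(z_i)$ be nonincreasing sequences of $n$ positive numbers, and let $x\mapsto\phi(e^x)$ be convex and nondecreasing. Then
\begin{equation}\label{eq:weyl}
 y_1\cdots y_j\le z_1\cdots z_j\ \text{ for all }j\quad\Longrightarrow\quad\sum_i\phi(y_i)\le\sum_i\phi(z_i).
\end{equation}

\begin{example}\label{ex}\normalfont
The following bodies are antiblocking, so $i_K(m;q)=\sum_{z\in\lpts{mK}}q^{z_1+\dots+z_n}$ by \cite{RR}.
\begin{enumerate}
\item The slopes of the box $\prod[0,s_i]$ are its side lengths. The mean degree is asymptotic to $m\Sigma/2$.
\item A $k$-dimensional lattice projection of the unit simplex is a lattice polytope, so it has volume at least $1/k!$. Thus $a_j=(n-j)!/n!$, and all slopes equal $n!^{-1/n}$. The mean degree is $mn/(n+1)$, while $\Sigma\to e$ as $n\to\infty$. So the constant $e^{-1}$ in Theorem~\ref{thm:mean} cannot be raised.
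\item The simplex $\conv(0,ne_1,e_2,\dots,e_n)$ has degree $nm$, and its mean degree is less than $2m$ for large $m$. So $\Sigma^*$ cannot be replaced by $\Sigma$ in Theorem~\ref{thm:top}(ii).
\end{enumerate}
\end{example}

\subsection{Log canonical centers}

Let $B$ be an effective $\QQ$-divisor on a smooth complex variety $Y$. By a \emph{valuation} $v$ we mean the order of vanishing along a prime divisor on a smooth birational model of $Y$. Its \emph{center} is the image of that divisor in $Y$, and $A(v)\ge1$ is its log discrepancy. The order of vanishing at a point has log discrepancy $\dim Y$.

The pair $(Y,B)$ is \emph{log canonical} (lc) if $v(B)\le A(v)$ for all $v$. Its \emph{lc centers} are then the centers of the valuations for which equality holds. For a nonzero regular function $F$, the threshold $\lct_y(F)$ is the minimum of $A(v)/v(F)$ over the valuations whose center contains $y$. It is rational or infinite. We need the following facts.

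\begin{enumerate}
\item[(L1)] Every irreducible component of the intersection of two lc centers of an lc pair is an lc center \cite[Proposition 1.5]{Kaw}.
\item[(L2)] An lc pair has finitely many lc centers. If a nonzero regular function $g$ vanishes identically on none of them, then $(Y,B+\eta\dv g)$ is lc for small $\eta>0$. For a smooth variety $G$, the pair $(G\times Y,G\times B)$ is lc if and only if $(Y,B)$ is, and its lc centers are the products of $G$ with those of $(Y,B)$. All of this is read off from a log resolution.
\item[(L3)] In an algebraic family $(F_t)$ of nonzero regular functions, the set of $t$ with $\lct_y(F_t)\le c$ is Zariski closed for every $c$ \cite[Theorem 3.1]{DK}.
\item[(L4)] The zero set of the multiplier ideal $\mathcal J(B)$ is the union of the centers of the valuations with $v(B)\ge A(v)$. This ideal does not change if we add to $B$ a general member of a base point free linear system with a coefficient less than $1$. If $Y$ is projective, $L$ is an integral divisor and $L-B$ is nef and big, then $H^1(Y,\mathcal O(K_Y+L)\otimes\mathcal J(B))=0$. See \cite[Example 9.2.29 and Theorem 9.4.8]{Laz}.
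\end{enumerate}

\section{Lower bounds from projections}\label{sec:lower}

The subspaces that attain $a_1(K),\dots,a_n(K)$ need not be nested. A reverse lexicographic order in generic coordinates lets us use all of them at once.

\begin{proposition}\label{prop:revlex}
Let $Z\subset\ZZ^n$ be finite and nonempty, and let $W_0,\dots,W_n$ be rational subspaces with $\dim W_j=j$. Let $0\le d\le\infty$, and let $\bar d$ be the mean degree of $R(Z)_{\le d}$. There are positive numbers $p_1,\dots,p_n$ with sum $e(\bar d+2n)$ such that
\[
 H_Z(d)\le|\pi_{W_j}Z|\;p_1\cdots p_j\qquad(0\le j\le n).
\]
\end{proposition}

\begin{proof}
Choose linear coordinates $y_1,\dots,y_n$ such that $y_1,\dots,y_j$ are independent on $W_j$ for every $j$. Let $D\subset\NN^n$ be the set of exponents of the standard monomials of $\gr I(Z)$, for the graded reverse lexicographic order with $y_1<\dots<y_n$. By \cite[Proposition 15.12]{Eis}, the number of $\beta\in D$ with $\beta_1=\dots=\beta_j=0$ is the dimension of $R(Z)/(y_1,\dots,y_j)$. This ring is generated by the linear forms that vanish on $W_j$. Since $\gr I(\pi_{W_j}Z)\subset\gr I(Z)$, it is a quotient of $R(\pi_{W_j}Z)$. The set $D$ is closed under decreasing coordinates. Hence each value of $(\beta_1,\dots,\beta_j)$ is taken at most $|\pi_{W_j}Z|$ times on $D$.

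Let $D'=\{\beta\in D:|\beta|\le d\}$, and let $\mu_i$ be $1$ plus the average of $\beta_i$ over $D'$. By Jensen's inequality,
\[
 e^{-j}|D'|\le\sum_{\beta\in D'}\exp\Bigl(-\sum_{i\le j}\frac{\beta_i}{\mu_i}\Bigr)\le|\pi_{W_j}Z|\prod_{i\le j}\frac1{1-e^{-1/\mu_i}}\le|\pi_{W_j}Z|\prod_{i\le j}(1+\mu_i).
\]
Take $p_i=e(1+\mu_i)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:mean} and the upper bound in \eqref{eq:low}]
Apply the proposition to $Z=\lpts{mK}$, with $W_j$ attaining $a_j=a_j(K)$. Then $|\pi_{W_j}Z|\le(1+o(1))m^{n-j}\vol(K)/a_j$. Call $j$ a \emph{break} if $j\in\{0,n\}$ or $\sigma_j>\sigma_{j+1}$. At a break we have $a_j=\sigma_1\cdots\sigma_j$, and so
\begin{equation}\label{eq:break}
 \log\frac{H_Z(d)}{m^n\vol K}\le\sum_{i\le j}\log\frac{p_i}{m\sigma_i}+o(1).
\end{equation}

Fix $\lambda>0$. Put $\tau_i=\min(\sigma_i,\lambda)$ and $w_i=\tau_i/\lambda$, with $w_0=1$ and $w_{n+1}=0$. The numbers $w_j-w_{j+1}$, for $0\le j\le n$, are nonnegative, have sum $1$, and vanish unless $j$ is a break. Averaging \eqref{eq:break} with these weights turns its right side into $\sum_iw_i\log(p_i/m\sigma_i)+o(1)$. Now use $w_i\log(\tau_i/\sigma_i)=\log(\tau_i/\sigma_i)$ and $\log x\le x-1$. We obtain
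\begin{equation}\label{eq:master}
 \log\frac{H_Z(d)}{m^n\,\tau_1\cdots\tau_n}\le\sum_iw_i\log\frac{p_i}{m\tau_i}+o(1)\le\frac1\lambda\Bigl(\frac{e\bar d}{m}-\sum_i\tau_i\Bigr)+o(1).
\end{equation}

For $d=\infty$ and $\lambda=\sigma_1$, the left side of \eqref{eq:master} is $o(1)$. This gives $e\bar d/m\ge\Sigma(K)-o(1)$, which is the lower bound in Theorem~\ref{thm:mean}.

Now let $d=sm$, so that $\bar d\le sm$. If $es\ge\Sigma(K)$, then $b_K(es)=\vol K$ and there is nothing to prove. Otherwise choose $\lambda$ with $\sum\tau_i=es$. Then \eqref{eq:master} gives $m^{-n}H_Z(sm)\le\tau_1\cdots\tau_n+o(1)\le b_K(es)+o(1)$.
\end{proof}

\section{Total degree and subtori}\label{sec:key}

In this section we prove Theorem~\ref{thm:key}. The first step converts a zero-dimensional lc center into a lower bound for a volume.

\begin{lemma}\label{lem:cover}
Let $F$ be a nonzero Laurent polynomial on $T=(\CC^*)^j$ and let $\delta>0$ be rational. Suppose that $(T,\delta\dv F)$ is lc and has $\{\one\}$ as an lc center. Then $\vol(\delta\Newt F)\ge1$.
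\end{lemma}

\begin{proof}
Let $Q=\Newt F$ and let $\Delta$ be the unit simplex. Take a valuation $v$ with center $\one$ and $\delta v(F)=A(v)$. Fix a rational $0<\eta<1$, and a rational $0<\delta'<\delta$ with $(\delta-\delta')v(F)\le\eta$. Let $g$ be a general linear combination of $x_1-1,\dots,x_j-1$, and put
\[
 B=\delta'\dv F+\eta\dv g .
\]
Since $\delta'<\delta$, (L4) shows that $\mathcal J(B)$ is trivial on $T\setminus\{\one\}$. It is nontrivial at $\one$, because $v(B)\ge A(v)$.

Let $Y$ be a smooth projective toric variety whose fan refines the normal fan of $Q+\Delta$. Write $u_\rho$ for its primitive ray generators and $D_\rho$ for its invariant prime divisors. For a rational polytope $N$, put $D_N=\sum_\rho h_N(-u_\rho)D_\rho$. The closure in $Y$ of the divisor of a Laurent polynomial with Newton polytope $N$ is linearly equivalent to $D_N$.

Fix $a\in\QQ^j$. Let $N=a+\delta'Q+2\eta\Delta$, $L=\lceil D_N\rceil$ and $B'=\overline B+(L-D_N)$. Then $B'$ is effective, and $L-B'$ is numerically equivalent to the nef and big divisor $\eta D_\Delta$. The point $\one$ is isolated in the zero set of $\mathcal J(B')$. So the vanishing in (L4) gives $H^0(Y,K_Y+L)\ne0$. Since $K_Y=-\sum D_\rho$, there is a $z\in\ZZ^j$ with
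\[
 \langle z,-u_\rho\rangle\le\lceil h_N(-u_\rho)\rceil-1<h_N(-u_\rho)\qquad\text{for all }\rho .
\]
Thus $z\in N$.

We have shown that every rational translate of $\delta'Q+2\eta\Delta$ contains a lattice point. By compactness every translate does, so this polytope has volume at least $1$. Now let $\eta\to0$, so that $\delta'\to\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $T=(\CC^*)^n$ and $\Theta=\sum\Theta(Z_i)$. We may assume $\Theta>0$. Choose a basis of each $\CC[Z_i]$ and multiply all the chosen elements together. Call any Laurent polynomial obtained in this way \emph{basic}.

By (L3) and the Noetherian property, $\lct_\one(F)$ attains a minimum $\delta>0$ over the basic $F$. Bases adapted to $\ord$ give a basic $F$ with $\ord F=\Theta$, so
\begin{equation}\label{eq:delta}
 \Theta\le n/\delta .
\end{equation}
Each $\CC[Z_i]$ is invariant under translation by $T$, and hence so is the set of basic polynomials. Therefore $(T,\delta\dv F)$ is lc for every basic $F$. Call a valuation $v$ \emph{tight} if $\delta v(F)=A(v)$ for some basic $F$. The same equality then holds for every basic $F$ formed from bases adapted to $v$. Call the center of a tight valuation a \emph{tight center}. Tight centers exist, and translates of tight centers are tight.

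\smallskip\noindent\emph{Step 1: a minimal tight center is a coset of a subtorus.}
Given two tight valuations, choose bases adapted to both. Their centers are then lc centers of one pair $(T,\delta\dv F)$. By (L1), every component of the intersection of two tight centers is tight.

Let $G$ be a tight center of least dimension, translated so that $\one\in G$. For $g\in G$, the intersection $G\cap gG$ contains $g$. Its components are tight, so they have dimension at least $\dim G$. As $G$ is irreducible, $gG=G$. Hence $G$ is a subtorus, and $G\ne T$. Let $U\ne0$ be the span of the characters that are trivial on $G$.

\smallskip\noindent\emph{Step 2: $G$ is an lc center for a basic polynomial that is homogeneous under $G$.}
Let $v$ be a tight valuation with center $G$. Choose an integral linear form $\lambda$ that vanishes on $U$ and takes distinct values on the distinct cosets of $U$ that meet $\bigcup Z_i$. It defines a one-parameter subgroup $t\mapsto t^\lambda$ of $G$. Filter each $\CC[Z_i]$ by the least value of $\lambda$ on the support. Choose bases adapted both to this filtration and to $v$, and let $F$ be their product.

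Replace each basis element by the sum of its terms on which $\lambda$ is least. This gives new bases, in which every element is supported on a single fiber $Z_i\cap(z+U)$. The number of elements supported on a fiber is the cardinality of that fiber. The product $F_0$ of the new bases is therefore basic, and $\Newt F_0$ lies in a translate of $Q_U$. Moreover, $F_0$ is the member at $t=0$ of the algebraic family $F_t(x)=t^{-w}F(t^\lambda x)$, for a suitable integer $w$. For $t\ne0$, a translate $v_t$ of $v$ has center $G$ and satisfies $A(v_t)=A(v)$ and $v_t(F_t)=v(F)$.

Suppose that no lc center of $(T,\delta\dv F_0)$ lies in $G$. Choose a nonzero regular function $g$ that vanishes on $G$ and vanishes identically on none of these centers. By (L2), $\lct_\one(F_0^Ng)\ge\delta/N$ for a large integer $N$. For all $t\ne0$, however,
\[
 \lct_\one(F_t^Ng)\le\frac{A(v)}{Nv(F)+1}<\frac\delta N .
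\]
This contradicts (L3). So some lc center lies in $G$. It is tight, and by minimality it equals $G$.

\smallskip\noindent\emph{Step 3: passing to $T/G$.}
Write $F_0$ as a monomial times a Laurent polynomial $F'$ on $T/G$, the torus with character lattice $U\cap\ZZ^n$. We have $T\cong G\times T/G$. By (L2) and Step 2, the pair $(T/G,\delta\dv F')$ is lc and has the identity as an lc center. Lemma~\ref{lem:cover} gives $\delta^{\dim U}\vol Q_U\ge1$. Together with \eqref{eq:delta}, this proves the theorem.
\end{proof}

\section{Upper bounds for convex bodies}\label{sec:upper}

\subsection{Minkowski averages of fibers}

A Minkowski average of convex sets can have far larger volume than any of the sets. The next lemma shows that this does not happen for the parallel sections of a convex body. Its constant does not depend on the codimension of the sections.

\begin{lemma}\label{lem:fiber}
Let $X$ be a uniform point of a convex body $K$, and let $W$ be a rational subspace of dimension $j\ge1$. The Minkowski average $\Phi$ of the sets $K_X=(K-X)\cap W$ satisfies
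\[
 \vol\Phi\le(32e)^j\alpha_K(W).
\]
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_K(W)$. For $z\in W$ put $V(z)=-\log\Pr(X+z\in K)$. This function is lower semicontinuous, it is convex by the Brunn--Minkowski inequality, and $V(0)=0$. For every linear form $\xi$ on $W$,
\[
 \int_We^{\xi(z)-V(z)}\,dz=\EE\int_{K_X}e^{\xi(z)}\,dz .
\]
Taking $\xi=0$ and using Lemma~\ref{lem:berwald} and $V(z/4)\le V(z)/4$, we get
\begin{equation}\label{eq:mass}
 \int_We^{-V}\le4^j\alpha,\qquad\int_We^{-V/4}\le16^j\alpha .
\end{equation}

A convex body $C\subset W$ contains $\frac34p+\frac14C$ for every $p\in C$. If $c$ is its centroid, Jensen's inequality on this subset gives
\[
 \int_Ce^{\xi}\ge4^{-j}\vol(C)\exp\bigl(\tfrac34h_C(\xi)+\tfrac14\xi(c)\bigr).
\]
The centroid of $K_X$ has expectation $0$, and $\EE\log\vol K_X\ge\log\alpha$ by Lemma~\ref{lem:berwald}. A second use of Jensen's inequality yields
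\begin{equation}\label{eq:laplace}
 \int_We^{\xi-V}\ge4^{-j}\alpha\exp\bigl(\tfrac34h_\Phi(\xi)\bigr).
\end{equation}

Let $p\in\frac34\Phi$, and let $\psi\le V$ be an affine function. Write its linear part as $\frac43\xi$. Then $\xi(z)-V(z)\le\xi(p)-\frac34\psi(p)-\frac14V(z)$ for all $z$. By \eqref{eq:laplace} and \eqref{eq:mass},
\[
 4^{-j}\alpha\,e^{\xi(p)}\le16^j\alpha\,e^{\xi(p)-\frac34\psi(p)} .
\]
So $\psi(p)\le8j\log2<6j$. Since $V$ is the supremum of its affine minorants, $V(p)\le6j$, and hence $V(p/6)\le j$. Thus $V\le j$ on $\frac18\Phi$. Now \eqref{eq:mass} gives $e^{-j}8^{-j}\vol\Phi\le4^j\alpha$.
\end{proof}

We need a relative version. Let $W\subsetneq U$ be rational subspaces. The region $\{(x,t):x\in\RR^n/W,\ 0<t\le f_W(x)\}$ has measure $\vol K$. For $(x,t)$ in this region, let
\[
 \Gamma(x,t)=\{u\in U/W: f_W(x+u)\ge t\}.
\]
This is a compact convex set containing $0$. Let $\Phi_K(W,U)$ be its Minkowski average over the region.

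\begin{corollary}\label{cor:fiber}
If $j=\dim U/W$, then $\vol\Phi_K(W,U)\le(32e)^j\,e^{\ell_K(U)-\ell_K(W)}$.
\end{corollary}

\begin{proof}
Let $a=\dim W$. If $a=0$, apply Lemmas~\ref{lem:fiber} and~\ref{lem:berwald}. Otherwise consider
\[
 \widetilde K=\{(\zeta,x): x\in\pi_WK,\ \zeta\in[0,f_W(x)^{1/a}]^a\}.
\]
This is a convex body of the same volume as $K$. If $(\zeta,x)$ is uniform in $\widetilde K$ and $t=(\max_i\zeta_i)^a$, then $(x,t)$ is uniform in the region above, and $(\widetilde K-(\zeta,x))\cap(U/W)=\Gamma(x,t)$. So Lemma~\ref{lem:fiber} gives $\vol\Phi_K(W,U)\le(32e)^j\alpha_{\widetilde K}(U/W)$.

For $y\in\RR^n/U$, let $M(y)$ be the maximum of $f_W$ over the fiber above $y$. The projection of $\widetilde K$ along $U/W$ has volume $\int M$. Therefore
\[
 \frac1{\alpha_{\widetilde K}(U/W)}=\EE\,\frac{M(\pi_UX)}{f_U(X)}\ge\EE\,\frac{f_W(X)}{f_U(X)}\ge e^{\ell_K(W)-\ell_K(U)}.\qedhere
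\]
\end{proof}

\begin{lemma}\label{lem:flag}
For every convex body $K$ there are a rational flag $0=W_0\subsetneq\dots\subsetneq W_r=\RR^n$ and numbers $\rho_1\ge\dots\ge\rho_n>0$ with the following properties. On the $i$th \emph{block} $\dim W_{i-1}<k\le\dim W_i$, the number $\rho_k$ takes a constant value $\rho^{(i)}$, and
\begin{enumerate}
\item[(i)] $\vol\Phi_K(W_{i-1},U)\le(32e\rho^{(i)})^{\dim U/W_{i-1}}$ for every rational $U\supsetneq W_{i-1}$;
\item[(ii)] $\rho_1\cdots\rho_j\le4^j\sigma_1\cdots\sigma_j$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $W_{i-1}$, let $W_i$ be a subspace $U\supsetneq W_{i-1}$ that maximizes
\[
 \frac{\ell_K(U)-\ell_K(W_{i-1})}{\dim U/W_{i-1}},
\]
and call the maximum $\log\rho^{(i)}$. Since $W_{i+1}$ competes with $W_i$, we have $\rho^{(i+1)}\le\rho^{(i)}$. Part (i) is Corollary~\ref{cor:fiber}. If $j=\dim W_i$, then $\rho_1\cdots\rho_j=e^{\ell_K(W_i)}\le4^ja_j(K)$ by Lemma~\ref{lem:berwald}, so (ii) holds. Between two such values of $j$, the logarithm of the left side of (ii) is affine in $j$ and that of the right side is concave.
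\end{proof}

\subsection{Block monomial orders}

Split the coordinates of $\ZZ^n$ into consecutive blocks of sizes $n_1,\dots,n_r$, and write $\beta=(\beta^{(1)},\dots,\beta^{(r)})$. Fix a graded monomial order on each block. Order all monomials by comparing first blocks, then second blocks, and so on. Let $D(Z)$ be the set of exponents of the standard monomials of $I(Z)$. It is closed under decreasing coordinates, and its monomials form a basis of the functions on $Z$.

Fix $i$. For $x\in\ZZ^{n_i}$ and $y\in\ZZ^{n_{i+1}+\dots+n_r}$, let $N(x,y)$ be the number of points of $Z$ whose coordinates end in $(x,y)$. The \emph{$i$th layers} of $Z$ are the nonempty sets
\[
 Y_{y,k}=\{x\in\ZZ^{n_i}:N(x,y)\ge k\},\qquad k\ge1 .
\]
When all blocks have size $1$, the next lemma reduces to the description of lexicographic standard monomials by compression \cite{CM}; compare \cite{KMT}.

\begin{lemma}\label{lem:block}
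We have $\displaystyle\sum_{\beta\in D(Z)}|\beta^{(i)}|\le\sum_{y,k}\Theta(Y_{y,k})$.
\end{lemma}

\begin{proof}
For the moment, write points as $(x,y)$ with $x$ the first block, and let $Z_y$ be the fiber of $Z$ over $y$. Put $Z^\beta=\{y:\beta\in D(Z_y)\}$. The indicator functions of the sets $Z^\beta$ add up to $y\mapsto|Z_y|$. We claim that
\begin{equation}\label{eq:split}
 D(Z)=\{(\beta,\gamma):\gamma\in D(Z^\beta)\}.
\end{equation}
Suppose that $p\in I(Z)$ has leading monomial $x^\beta y^\gamma$, and let $c(y)$ be the coefficient of $x^\beta$ in $p$. If $c(y)\ne0$, then $x^\beta$ is the leading monomial of an element of $I(Z_y)$. So $c$ vanishes on $Z^\beta$, and $\gamma\notin D(Z^\beta)$. This shows that the right side of \eqref{eq:split} is contained in the left. Both have $|Z|$ elements, so they are equal.

For a graded order, the standard monomials of $I(Z_y)$ form a homogeneous basis of $R(Z_y)$. So \eqref{eq:split} gives $\sum_{\beta\in D(Z)}|\beta^{(1)}|=\sum_y\Theta(Z_y)$.

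Now remove the first $i-1$ blocks by repeated use of \eqref{eq:split}, and apply the last formula to each of the resulting sets. We find that $\sum_{\beta\in D(Z)}|\beta^{(i)}|=\sum_y\sum_{Y\in\mathcal Y_y}\Theta(Y)$. Here $\mathcal Y_y$ is a finite family of subsets of $\ZZ^{n_i}$ whose indicator functions add up to $N(\cdot,y)$.

The function $Y\mapsto H_Y(d)$ is the rank function of a vector configuration, so it is submodular. By \eqref{eq:theta}, $\Theta(Y)+\Theta(Y')\le\Theta(Y\cup Y')+\Theta(Y\cap Y')$. Replace two incomparable members of $\mathcal Y_y$ by their union and intersection, and repeat. The sum of the indicator functions is unchanged, and $\sum|Y|^2$ strictly increases. So the process ends at a chain, whose nonempty members are the sets $Y_{y,k}$.
\end{proof}

\subsection{A monomial basis of small degree}

\begin{proposition}\label{prop:basis}
Let $K$ be a convex body with slopes $\sigma_k$. After a unimodular change of coordinates, there are a decomposition into blocks and numbers $\gamma_1\ge\dots\ge\gamma_n>0$, constant on blocks, such that
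\begin{equation}\label{eq:gamma}
 \gamma_1\cdots\gamma_j\le349^j\sigma_1\cdots\sigma_j\qquad(1\le j\le n)
\end{equation}
and the following holds for all large $m$. For all weights $\theta_k\ge0$ that are constant on blocks, the average of $\sum\theta_k\beta_k$ over $\beta\in D(\lpts{mK})$ is at most $m\sum\theta_k\gamma_k$.
\end{proposition}

\begin{proof}
Since $128e<348$, we can choose $\eta>0$ with $128e(1+\eta)^{n+2}\le349$. Let $K'$ be the dilate of $K$ by $1+\eta$ about an interior point. Apply Lemma~\ref{lem:flag} to $K'$, and choose lattice coordinates in which $W_i$ is spanned by the first $i$ blocks. Set $\gamma_k=32e(1+\eta)^{n+1}\rho_k$. The slopes of $K'$ are $(1+\eta)\sigma_k$, so \eqref{eq:gamma} follows from Lemma~\ref{lem:flag}(ii).

Let $Z=\lpts{mK}$. Take $m$ so large that
\[
 Z+[0,1]^n\subset mK'\qquad\text{and}\qquad m^n\vol K'\le(1+\eta)^{n+1}|Z| .
\]
Fix $i$, and put $W=W_{i-1}$ and $a=\dim W$. Apply Theorem~\ref{thm:key} to the $i$th layers of $Z$, which lie in the lattice $\ZZ^{n_i}$ of $W_i/W$. Together with Lemma~\ref{lem:block}, it gives a rational subspace $U$ with $W\subsetneq U\subset W_i$ such that
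\[
 \sum_{\beta\in D(Z)}|\beta^{(i)}|\le n_i(\vol Q)^{1/\dim(U/W)},
\]
where
\[
 Q=\sum_{z\in\ZZ^{n-a}}\ \sum_{k=1}^{N(z)}\conv\{u\in\ZZ^{n-a}\cap(U/W): N(z+u)\ge k\}
\]
and $N(z)$ counts the points of $Z$ above $z$.

Let $f_W$ and $\Gamma$ refer to $K'$. The inclusion $Z+[0,1]^n\subset mK'$ shows that $N(z)\le m^af_W(x)$ whenever $mx\in z+[0,1]^{n-a}$. Attach to the summand $(z,k)$ of $Q$ the cell
\[
 \{(x,t): mx\in z+[0,1)^{n-a},\ k-1<m^at\le k\}.
\]
These cells are disjoint, have measure $m^{-n}$, and lie under the graph of $f_W$. For every $(x,t)$ in a cell, the corresponding summand is contained in $m\Gamma(x,t)$. All the sets $\Gamma(x,t)$ contain $0$, so integrating support functions gives
\[
 Q\subset m^{n+1}\vol(K')\,\Phi_{K'}(W,U).
\]
By Lemma~\ref{lem:flag}(i),
\[
 \frac1{|Z|}\sum_{\beta\in D(Z)}|\beta^{(i)}|\le m\,n_i\cdot32e(1+\eta)^{n+1}\rho^{(i)} .
\]
The right side is $m$ times the sum of the $\gamma_k$ over the $i$th block. Multiply by the weight of this block and sum over $i$.
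\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:mean} and the lower bound in \eqref{eq:low}]
Let $Z=\lpts{mK}$ and $D=D(Z)$ be as in Proposition~\ref{prop:basis}. The monomials of $D$ are independent on $Z$, so
\begin{equation}\label{eq:count}
 H_Z(d)\ge|\{\beta\in D:|\beta|\le d\}| .
\end{equation}
By \eqref{eq:theta}, $\Theta(Z)\le\sum_{\beta\in D}|\beta|$. The mean degree is therefore at most $m\sum\gamma_k$. By \eqref{eq:gamma} and \eqref{eq:weyl}, this is at most $349\,m\,\Sigma(K)$, which completes the proof of Theorem~\ref{thm:mean}.

Put $s'=s/700$. We claim that there are weights $0<\theta_k\le1$, constant on blocks, with
\begin{equation}\label{eq:weights}
 \sum_k\theta_k\gamma_k\le349s',\qquad\theta_1\cdots\theta_n\ge b_K(s')/\vol K .
\end{equation}
If $\sum\gamma_k\le349s'$, take $\theta_k=1$. Otherwise choose $\lambda>0$ with $\sum\min(\gamma_k,\lambda)=349s'$, and take $\theta_k=\min(1,\lambda/\gamma_k)$. Consider
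\[
 \phi(y)=\min_{0<\theta\le1}(\theta y-\log\theta)=\begin{cases}y&\text{if }y\le1,\\1+\log y&\text{if }y\ge1.\end{cases}
\]
The function $\phi(e^x)$ is convex and increasing. If $(\tau_k)$ attains $b_K(s')$, then \eqref{eq:gamma} and \eqref{eq:weyl} give
\[
 \frac{349s'}\lambda-\sum_k\log\theta_k=\sum_k\phi\Bigl(\frac{\gamma_k}\lambda\Bigr)\le\sum_k\phi\Bigl(\frac{349\sigma_k}\lambda\Bigr)\le\sum_k\Bigl(\frac{349\tau_k}\lambda-\log\frac{\tau_k}{\sigma_k}\Bigr).
\]
Since $\sum\tau_k\le s'$, this proves \eqref{eq:weights}.

By Proposition~\ref{prop:basis} and Markov's inequality, at least half of the $\beta\in D$ satisfy $\sum\theta_k\beta_k\le698s'm$. Take the union of the cubes $\beta+[0,1)^n$ over these $\beta$, and scale its $k$th coordinate by $\theta_k$. The image has volume at least $\frac12|Z|\theta_1\cdots\theta_n$. It is covered by the cubes $\beta'+[0,1)^n$ with $\beta'\in D$ and $|\beta'|\le698s'm+n$. For large $m$ this bound is at most $sm$. So \eqref{eq:count} and \eqref{eq:weights} give $H_Z(sm)\ge\frac12|Z|\,b_K(s')/\vol K$.
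\end{proof}

\section{The top degree}\label{sec:top}

To pass from the mean degree to a single Laurent polynomial, we use a Cayley--Bacharach argument. It applies to polynomials with full support.

\begin{lemma}\label{lem:CB}
If $F$ has support exactly $Z$, then $\Theta(Z)\ge\frac12|Z|\ord F$.
\end{lemma}

\begin{proof}
Let $\nu=\ord F$. The bilinear form $(p,p')\mapsto\sum_zF_zp(z)p'(z)$ on the functions on $Z$ is nondegenerate. For $0\le d<\nu$, polynomials of degree at most $d$ are orthogonal to those of degree at most $\nu-1-d$. So $H_Z(d)+H_Z(\nu-1-d)\le|Z|$. Sum over these $d$ and use \eqref{eq:theta}.
\end{proof}

The support of a given $F$ may be sparse in its Newton polytope. The next lemma lets us fill it in by taking powers.

\begin{lemma}\label{lem:powers}
Let $p$ be a rational point of $\Newt F$. The set of $l\ge1$ such that $lp$ lies in the support of $F^l$ is infinite and has bounded gaps.
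\end{lemma}

\begin{proof}
Choose $k\ge1$ with $kp\in\ZZ^n$. Let $G=x^{-kp}F^k$, and let $g_l$ be the constant term of $G^l$. Duistermaat and van der Kallen \cite{DvdK} proved that a complex Laurent polynomial whose Newton polytope contains $0$ has a positive power with nonzero constant term. Applying this to the powers of $G$, we see that infinitely many $g_l$ are nonzero.

For a large integer $N$, the series $\sum g_lt^{Nl}$ is the diagonal of the rational power series $1/(1-(tx_1\cdots x_n)^NG)$. By Lipshitz's theorem \cite{Lip}, its coefficients satisfy a linear recurrence with polynomial coefficients. Beyond the roots of the leading coefficient of the recurrence, a run of zeros as long as its order would force all later terms to vanish. So the gaps between the nonzero $g_l$ are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
(i) Let $Q=\Newt F$, $\nu=\ord F$ and $\square=[-1,1]^n$. Let $K$ be a dilate of $Q$ about an interior point by a factor greater than $1$. Choose $\eta>0$ with $Q+3\eta\square\subset K$, and a finite set $S$ of rational points of $Q$ with $Q\subset S+\eta\square$. By Lemma~\ref{lem:powers}, there is an $r$ with the following property: for all large $m$ and all $p\in S$, the support of $F^l$ contains $lp$ for some $l\in[m-r,m]$.

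Let $G$ be a general linear combination of the polynomials $x^uF^l$, for $m-r\le l\le m$ and $u\in\lpts{2\eta m\square}$. Then $\ord G\ge\nu(m-r)$. The support $Z$ of $G$ is the union of the supports of these polynomials. For large $m$ it therefore satisfies $\lpts{mQ}\subset Z\subset\lpts{mK}$. By Lemma~\ref{lem:CB} and Theorem~\ref{thm:mean},
\[
 \tfrac12\nu(m-r)\,|\lpts{mQ}|\le\Theta(Z)\le\Theta(\lpts{mK})\le350\,m\,\Sigma(K)\,|\lpts{mK}| .
\]
Letting $m\to\infty$ gives $\nu\vol Q\le700\,\Sigma(K)\vol K$. Now let the dilation factor tend to $1$.

(ii) For a convex body $K\subset P$, the degree of $i_P(m;q)$ is at least the mean degree of $i_K(m;q)$. So the lower bound follows from Theorem~\ref{thm:mean}.

For the upper bound, use \eqref{eq:dual} to choose a nonzero $F\in\CC[\lpts{mP}]$ with $\ord F=\deg i_P(m;q)$. Choose any $G$ with $\Newt G=P$. The Newton polytope of $F^kG$ is $n$-dimensional and lies in $(km+1)P$. By (i), $k\ord F\le700(km+1)\Sigma^*(P)$. Let $k\to\infty$.
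\end{proof}

\begin{proof}[Proof of \eqref{eq:high}]
By \eqref{eq:dual}, the sum $\sum_{d>sm}c_K(m,d)$ is the dimension of the space of $F\in\CC[\lpts{mK}]$ with $\ord F>sm$.

Let $K'\subset K$ have $\Sigma(K')\ge2es$. If $\sum\tau_i\le es$, then some $\tau_i$ is at most half of the $i$th slope of $K'$. So $b_{K'}(es)\le\frac12\vol K'$. By \eqref{eq:low} for $K'$, the dimension is at least $(\frac12\vol K'-o(1))m^n$. This proves the lower bound.

For the upper bound we may assume that the space is nonzero. Write the Newton polytope of its general element as $mK_m$, where $K_m\subset K$. Every element of the space is supported in $mK_m$. So the dimension is at most
\[
 \vol(mK_m+[0,1]^n)\le m^n\vol K_m+O(m^{n-1}).
\]
The implied constant depends only on $K$, by monotonicity of mixed volumes. If $\vol K_m>0$, then $\Sigma(K_m)\ge s/700$ by Theorem~\ref{thm:top}(i). In either case $\vol K_m\le u_K(s/700)$.
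\end{proof}

At the cost of a logarithm, the top degree can be read off from a single section. Let $\omega(P)$ be the supremum of $\bigl(j!\vol(P\cap(x+W))\bigr)^{1/j}$ over all $x\in\RR^n$ and all rational subspaces $W$ of dimension $j\ge1$.

\begin{corollary}
For every $n$-dimensional lattice polytope $P$,
\[
 \omega(P)\le\lim_{m\to\infty}\frac{\deg i_P(m;q)}m\le700(1+\log n)\,\omega(P).
\]
The order of growth $\log n$ is optimal.
\end{corollary}

\begin{proof}
The limit exists because the degree is superadditive in $m$, by \eqref{eq:dual}. If $Z$ lies in a $j$-dimensional affine space and $R(Z)$ has top degree $d$, then $|Z|\le\binom{d+j}j$. Apply this to the lattice points of $m(P\cap(x+W))$, for rational $x$ and sufficiently divisible $m$. Rational $x$ suffice in the definition of $\omega(P)$, so the first inequality follows.

Let $\omega=\omega(P)$. For $K\subset P$ we have $a_j(K)\le\omega^j/j!$, and the logarithm of the right side is concave in $j$. So the slopes of $K$ satisfy $\sigma_1\cdots\sigma_j\le\prod_{i\le j}(\omega/i)$. By \eqref{eq:weyl}, $\Sigma^*(P)\le\omega\sum_{i\le n}1/i$. The second inequality now follows from Theorem~\ref{thm:top}(ii).

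Finally, the box with sides $n!/i$, for $1\le i\le n$, has $\omega=n!$ and degree $m\,n!\sum_{i\le n}1/i$.
\end{proof}

\section{Future directions}

\begin{itemize}
\item What is the best constant in the upper bound of Theorem~\ref{thm:mean}? The factor $128e$ in our proof comes entirely from Lemmas~\ref{lem:berwald} and~\ref{lem:fiber}.

\item Theorem~\ref{thm:tails} does not locate the least degree of an element of $\gr I(\lpts{mP})$. This degree grows like $m$ times a Seshadri constant, which is compared with the lattice width of $P$ in \cite{AI}. Are the two comparable up to an absolute constant?

\item Libman and Miller \cite{LM} ask for a uniform treatment of matroid base polytopes. Theorem~\ref{thm:mean} applies to all of them, and it would be useful to estimate their slopes directly from the rank function.

\item Volumes of lattice projections are normalized degrees of subtori. Is there a version of Theorem~\ref{thm:mean} at a very general point of any polarized variety, with slopes defined by the degrees of the subvarieties through that point?
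\end{itemize}

\end{document}
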